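\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title[Polynomial sequences representing rational numbers]{Polynomial sequences whose reciprocal sums represent all admissible rational numbers in an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham determined in 1964 which rational numbers are finite sums of reciprocals of distinct $k$th powers. We solve the same problem for the values of every polynomial that splits over $\Q$ and of every monic quadratic polynomial: the only obstructions are the evident ones, of size and of denominators. For rational functions with rational poles we also answer a question of Erd\H{o}s and Graham, by determining which of them have strongly complete sequences of values. The proofs start from a general criterion for the finite sums of a sequence to fill an interval.
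\end{abstract}

\maketitle

\section{Introduction}

In \cite{G64b}, Graham showed that a rational number is a finite sum of reciprocals of distinct squares if and only if it lies in
\[ [0,\pi^2/6-1)\cup[1,\pi^2/6), \]
and he obtained a similar description for higher powers. This is the classical instance of a general problem: for which sequences of integers do the finite reciprocal sums contain all rational numbers from an interval? Van Doorn and Kova\v{c} \cite{DK} recently constructed lacunary sequences with this property, disproving a conjecture of Bleicher and Erd\H{o}s \cite{BE}, and they raised the problem of characterizing the sequences that fill their whole range.

Apart from telescoping cases such as $n(n+1)$, the earlier results known to us are of two kinds. Those of Graham \cite{G64a,G64b}, Eppstein \cite{Epp} and van Doorn and Kova\v{c} concern sequences that are closed under suitable multiplications or are built from chains of divisors. Those of Croot \cite{Cr} and Bloom \cite{B1,B2}, and the recent work on semiprimes (see \cite{Li}), concern sets whose density is at least a negative power of the logarithm. The values of a polynomial such as $n^2+1$ or $n(3n-1)/2$ have neither feature. We extend Graham's theorem to sequences of this sort.

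Given positive rational numbers $x_1,x_2,\ldots$ and a set $E\subseteq\N$, write
\[ x_S:=\sum_{n\in S}x_n,\qquad P(E):=\{x_S: S\subseteq E\text{ finite}\}. \]
Let $G$ be the additive group generated by the $x_n$. It consists of the rational numbers $r$ with $v_p(r)\geqslant\inf_n v_p(x_n)$ for every prime $p$, and we call these numbers \emph{admissible}. We will take $x_n=R(n)$ for the following functions $R$.

\begin{definition}
Let $R\in\Q(x)$ be defined and positive at all positive integers. We say that $R$ is of \emph{type A} if it is not a polynomial and all of its poles are rational. We say that it is of \emph{type B} if $R=1/f$ for a monic irreducible quadratic $f\in\Z[x]$.
\end{definition}

\begin{theorem}\label{thm1}
Let $R$ be of type A or B and suppose that $x_n=R(n)$ tends to $0$. Put $\tau_k:=\sum_{n>k}x_n\in(0,\infty]$ and choose $k\geqslant0$ so that $x_n\leqslant\tau_n$ for all $n>k$. Then
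\[ P(\N)=G\cap\bigcup_{T\subseteq\{1,\ldots,k\}}[x_T,x_T+\tau_k). \]
\end{theorem}

Such a $k$ always exists. The theorem covers the reciprocals of polygonal numbers, pyramidal numbers, binomial coefficients $\binom nj$ and, more generally, arbitrary products of linear factors. It also shows that a rational number is a finite sum of distinct terms $1/(n^2+1)$, $n\in\N$, exactly when it lies in
\[ \Big[0,\frac{\pi\coth\pi-1}{2}\Big) \]
and its denominator is divisible neither by $4$ nor by a prime $p\equiv3\pmod4$.

A sequence is \emph{strongly complete} if, after the removal of any finitely many terms, its finite sums still contain all large integers. Graham determined the polynomials with this property \cite{G64c} and showed that $n+1/n$ has it \cite{G63}. Erd\H{o}s and Graham \cite{EG} asked about $p(n)+1/n$ for a polynomial $p$, and about rational functions in general; see Problem \#351 in \cite{EP}. We understand that a solution for $p(n)+1/n$ has been reported there, and we claim no novelty for that case.

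\begin{theorem}\label{thm2}
Let $R$ be of type A. The sequence $(R(n))_{n=1}^\infty$ is strongly complete if and only if no prime divides the numerators of all its terms and the sum of the residues of $R$ at its finite poles is not $0$.
\end{theorem}

For example, $n^3+1/(2n+1)$ is strongly complete and $n+1/n^2$ is not.

Both results come from two conditions that make sense for arbitrary sequences. A \emph{character} is a homomorphism into $\R/\Z$. It is \emph{linear} if it has the form $x\mapsto tx\bmod1$ with $t\in\R$.

\begin{definition}
A set $E\subseteq\N$ is \emph{covering} if $P(E)+\Gamma=G$ for some cyclic group $\Gamma\subseteq G$. It is \emph{rigid} if every character of $G$ whose restriction to $P(E)\subseteq\R$ is continuous at $0$ is linear.
\end{definition}

\begin{theorem}\label{thm3}
Let $(x_n)_{n=1}^\infty$ be any sequence of positive rational numbers tending to $0$.
\begin{enumerate}[(a)]
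\item If $P(\N)\supseteq G\cap(0,\varepsilon)$ for some $\varepsilon>0$, then $\N$ is covering and rigid.
\item Let $E_1,E_2,E_3,C\subseteq\N$ be disjoint. Suppose that $C$ is rigid and that each $E_i$ is covering, with $\sum_{n\in E_i}x_n<\infty$. Then $P(C\cup E_1\cup E_2\cup E_3)$ contains every element of $G$ in the interior of $\overline{P(C)}$.
\end{enumerate}
\end{theorem}

Part (b) is an analogue for subgroups of $\Q$ of the completeness criterion of Bergelson and Simmons \cite{BS}, which in turn is related to a theorem of Cassels \cite{Ca}. The division into three sets and a fourth is theirs. We prove Theorem \ref{thm3} in Section \ref{sec:general}.

Most of the work lies in verifying its hypotheses. To build covering sets we remove primes from a denominator one at a time, as in Martin's work \cite{Ma}. The difficulty is that a value $R(n)$ which removes one prime brings in others. Section \ref{sec:isolate} shows that the primes can nevertheless be put in a workable order. For type A this uses a theorem of Ter\"av\"ainen \cite{Te}. For type B it uses paths in the Farey graph, together with a splitting of frequencies borrowed from Matom\"aki and Radziwi{\l}{\l} \cite{MR}. Section \ref{sec:cover} completes the construction by a determinant argument in the spirit of \cite{BP,XS}. Rigidity is proved in Section \ref{sec:rigid}, where type A requires a lattice version of Tao's entropy decrement argument \cite{Tao}. Theorems \ref{thm1} and \ref{thm2} are deduced in Sections \ref{sec:thm1} and \ref{sec:thm2}.

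Theorem \ref{thm3} is not a full characterization, because part (b) needs the two necessary conditions on disjoint sets. We also do not treat non-monic irreducible quadratics, or irreducible polynomials of higher degree.

We write $\|\cdot\|$ for the distance to the nearest integer and $\{\cdot\}_p$ for the $p$-adic fractional part. For a cyclic group $\Gamma\subseteq\Q$, $v_p(\Gamma)$ is the valuation of a generator. Characters of subgroups of $\Q$ are extended to larger subgroups without comment. Implied constants may depend on $R$.

\section{General necessary and sufficient conditions}\label{sec:general}

We begin with a limiting form of Bogolyubov's argument.

\begin{lemma}\label{lm:bohr}
Let $\Gamma_j\subseteq G$ be cyclic groups such that each element of $G$ lies in all but finitely many of them. Let $0<M_j\in\Gamma_j$ and $A_{ij}\subseteq\Gamma_j\cap[0,M_j/4]$ for $i=1,2,3$. Suppose that $g_j$ has at least $\alpha|\Gamma_j/M_j\Z|^2$ representations in $A_{1j}+A_{2j}+A_{3j}$, where $\alpha>0$ is fixed. After passing to a subsequence, there are a homomorphism $\Phi\colon G\to(\R/\Z)^s$ and $\eta>0$ with the following property. If $g\in G$, $\|\Phi(g)\|_\infty<\eta$ and $|g|<\liminf M_j/4$, then $g_j+g\in A_{1j}+A_{2j}+A_{3j}$ for all large $j$.
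\end{lemma}

\begin{proof}
On $\Gamma_j/M_j\Z$ the normalized convolution of the three indicator functions is at least $\alpha$ at $g_j$. By Parseval's identity, at most $16/\alpha^2$ characters satisfy $|\widehat{1_{A_{1j}}}|\geqslant\alpha/4$, and the remaining ones contribute at most $\alpha/4$ in absolute value to the Fourier expansion of the convolution. Hence the convolution is positive at $g_j+g$ if the former characters are all within $\eta:=\alpha/20$ of $0$ at $g$. Extend these characters to $G$ and pass to a subsequence along which they converge pointwise. The limits define $\Phi$. The size restrictions turn the resulting congruence modulo $M_j$ into an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(a) For the covering property, let $\Gamma$ be generated by an element of $G\cap(0,\varepsilon)$. A character that is continuous at $0$ on $P(\N)$ is uniformly continuous on $G$. It therefore extends continuously to $\R$, so it is linear.

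(b) Let $r\in G$ and $[r-3\varepsilon,r]\subseteq\overline{P(C)}$. Removing finitely many elements from a covering set leaves it covering, as we may enlarge $\Gamma$. We may thus assume that $P(E_i)\subseteq[0,\varepsilon]$ and $P(E_i)+\Gamma=G$ for one non-zero cyclic group $\Gamma$.

Exhaust $G$ by cyclic groups $\Gamma_j\supseteq\Gamma$ and put $A_{ij}:=P(E_i)\cap\Gamma_j$, so that $|A_{ij}|\geqslant[\Gamma_j:\Gamma]$. For all $a_1\in A_{1j}$ and $a_2\in A_{2j}$ there is $a_3\in A_{3j}$ with $a_1+a_2+a_3$ in the finite set $\Gamma\cap[0,3\varepsilon]$. So some $g_0$ in this set has $\gg[\Gamma_j:\Gamma]^2$ representations for infinitely many $j$. Lemma \ref{lm:bohr}, with $M_j$ constant, gives $\Phi$ and $\eta$ such that
\begin{equation}\label{eq:bohr}
g_0+g\in P(E_1\cup E_2\cup E_3)\quad\text{if } g\in G,\ |g|<\eta,\ \|\Phi(g)\|_\infty<\eta.
\end{equation}

Let $\mathcal K$ be the set of limits of $\Phi(x_S)$ along sequences of finite sets $S\subseteq C$ with $x_S\to0$. Such sets eventually avoid any given finite set. Therefore $\mathcal K$ is a closed subsemigroup of the torus, and hence a subgroup. If $m\in\Z^s$ annihilates $\mathcal K$, then $m\cdot\Phi$ is continuous at $0$ on $P(C)$, so it is linear. By duality, every limit point of $\Phi(g)$ as $g\to0$ in $G$ belongs to $\mathcal K$.

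Since $r-g_0\in\overline{P(C)}$, we can choose $S\subseteq C$ so that $g':=r-g_0-x_S$ satisfies $|g'|<\eta/2$ and $\Phi(g')$ is within $\eta/2$ of a point $y\in\mathcal K$. Choose $S'\subseteq C\setminus S$ with $x_{S'}<\eta/2$ and $\|\Phi(x_{S'})-y\|_\infty<\eta/2$. Then \eqref{eq:bohr} applies to $g=g'-x_{S'}$, and $r=x_S+x_{S'}+(g_0+g)$.
\end{proof}

\section{Isolating one prime at a time}\label{sec:isolate}

From now on $R$ is of type A or B and $x_n=R(n)$. We do not assume that $R(n)\to0$. Write $R=g/f$ with coprime $g,f\in\Z[x]$. Factor $f=c\prod_j f_j^{e_j}$ into distinct primitive irreducible polynomials with positive leading coefficients, where $e:=e_1$ is the largest exponent, and put $F:=\prod_jf_j$.

For a large parameter $N$ we write
\[ L_\gamma:=\exp\big((\log N)^\gamma\big),\qquad K:=\begin{cases}N^{\kappa_0}&\text{for type A},\\ L_{0.9}&\text{for type B},\end{cases} \]
where $\kappa_0>0$ is a small constant depending on $R$. For a cyclic group $\Gamma\subseteq G$ let $n_0=n_0(\Gamma)$ be the least $n$ with $R(n)\notin\Gamma$. It exists because the denominators of the $R(n)$ are unbounded.

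\begin{proposition}\label{prop:isolate}
If $n_0$ is large enough, then there is a power of two $N$ with $\log n_0\leqslant N\leqslant\exp\exp n_0$ such that at least $N/L_{0.01}$ integers $n\in(N,2N]$ have the following property. The order of $R(n)$ in $G/\Gamma$ is greater than $1$ and has the form $m$ or $mp^i$, where $m\leqslant L_{0.01}$ and $p\leqslant N/K$ is a prime with $p\,\|\,F(n)$. Moreover:
\begin{enumerate}[(a)]
\item For type A and every power of two $N'\leqslant N$, at least half of the integers $n\in(N',2N']$ satisfy $R(n)\in\Gamma$.
\item For type B, the integers counted can be taken not of the form $x+f(x)$, $x\in\N$.
\end{enumerate}
\end{proposition}

Throughout the proof $\delta>0$ is a sufficiently small constant, and $o(1)$ refers to $n_0\to\infty$.

\subsection{Rational poles}
We use the following form of \cite[Theorem 1.4]{Te}. Fix $h\neq0$. Let $\psi\colon\N\to[-1,1]$ be multiplicative, possibly depending on $x$. Suppose that, for each fixed $q$, the sums of $\psi$ over the residue classes modulo $q$ in $[x,2x]$ differ by $o(x)$. Then
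\begin{equation}\label{eq:tera}
\frac1{\log\log x}\sum_{x/\log x\leqslant m\leqslant x}\frac{\psi(m)\psi(m+h)}m=\Big(\frac1x\sum_{x\leqslant m\leqslant2x}\psi(m)\Big)^2+o(1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:isolate} for type A]
Write $f_j(x)=a_jx+b_j$. For each prime $p$, let $q_p$ be the least value of $\max_jp^{v_p(f_j(n))}$ over those $n$ with $v_p(R(n))<v_p(\Gamma)$, if there are any. We call the numbers $q_p$ \emph{blockers}. Thus $v_p(R(n))\geqslant v_p(\Gamma)$ unless $q_p$ divides some $f_j(n)$.

Let $n$ attain $q_p$. Since $R(1)\in\Gamma$, we have $v_p(g(n))<v_p(f(n))+v_p(g(1))$. So $v_p(R(n))$ is unchanged when $n$ is reduced modulo $p^{1+v_p(f(n))+v_p(g(1))}$, which gives $n_0\ll p\,q_p^{\deg f}$. If $q_p=1$, then $p\mid cg(1)$, and this is impossible for large $n_0$. Hence every blocker is $\gg n_0^{1/(1+\deg f)}$.

Let $\beta(y)$ be the sum of $1/q$ over the blockers $q\leqslant y$. The number of $n\leqslant2N'$ with $q\mid f_j(n)$ is $O(N'/q)$. In both cases below we have $\beta(N\log^2N)\leqslant3\delta$, and this proves (a).

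\emph{Case 1: $\beta(\exp n_0)<\delta$.} Take $N\asymp\exp(n_0/2)$ and $M:=(f(n_0)g(n_0)g(1))^2$, and consider the $n\in(N,2N]$ with $n\equiv n_0\pmod M$. For $p\mid M$ we have $v_p(R(n))=v_p(R(n_0))$. If no blocker coprime to $M$ divides any $f_j(n)$, then $R(n)$ has the same order in $G/\Gamma$ as $R(n_0)$, and this order lies in $(1,M]$.

Blockers up to $N/M$ exclude $O(\delta N/M)$ of our integers. Larger blockers that are not prime exclude $o(N/M)$ of them. For larger primes, note that $\sum_n\log f_j(n)=(N/M)(\log N+O(1))$, and that the primes up to $N/M$ not dividing $a_jM$ already contribute $(N/M)(\log N-O(\log M))$ to this sum. So only $o(N/M)$ of the values $f_j(n)$ have a prime factor above $N/M$. At least $N/(2M)$ integers remain, and $2M\leqslant L_{0.01}$.

\emph{Case 2: there is a least $y\leqslant\exp n_0$ with $\beta(y)\geqslant\delta$.} Put $x:=y^{1+\delta}$. By Mertens' theorem, $\beta(x\log^3x)\leqslant3\delta$. Let $\psi$ be the indicator function of the integers divisible by no prime blocker, and let $\mathcal D$ be the set of squarefree products of prime blockers. The standard bound for sums of multiplicative functions \cite[Theorem 01]{HT} gives $|\mathcal D\cap[1,t]|\ll t/\log t$ for $2\leqslant t\leqslant x\log x$. By inclusion and exclusion, for each fixed $q$ we have
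\[ \sum_{\substack{m\leqslant t\\ m\equiv a\ (\mathrm{mod}\ q)}}\psi(m)=(\sigma+o(1))\frac tq,\qquad \sigma:=\sum_{d\in\mathcal D,\ d\leqslant x}\frac{\mu(d)}d, \]
uniformly for $x/\log^2x\leqslant t\leqslant x\log x$. Also $1-\sigma\leqslant3\delta+o(1)$.

Choose $n\in[x/\log x,x]$ with probability proportional to $1/n$. For $j\neq1$ the integers $a_jf_1(n)$ and $a_1f_j(n)$ differ by a non-zero constant. By \eqref{eq:tera}, applied at $a_1a_jx$, the probability that both are divisible by prime blockers is $\ll(1-\sigma)^2+o(1)\ll\delta^2$. The expected number of prime blockers $p\leqslant y$ dividing $f_1(n)$ is $\delta+o(1)$, while the expected number of pairs of prime blockers dividing $f_1(n)$ is $O(\delta^2)$. The probability that some $f_j(n)$ is divisible by a non-prime blocker, or by the square of a prime blocker, is $o(1)$.

So with probability at least $\delta/2$ there is a prime blocker $p\leqslant y$ with $p\,\|\,f_1(n)$, and no other blocker divides any $f_j(n)$. As $p$ is large and $q_p=p$, we have $p\,\|\,F(n)$ and $v_p(R(n))=-e<v_p(\Gamma)$. The order of $R(n)$ is therefore a positive power of $p$. Some dyadic block $(N,2N]$ contains $\gg N$ such integers, and $y\leqslant N^{1-\delta/2}$. We take $\kappa_0=\delta/2$.
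\end{proof}

\subsection{Monic quadratics}
Let $f(x)=x^2+bx+c$ have discriminant $\Delta$ and a root $\alpha$, and put $\mathcal O:=\Z[\alpha]$ and $\Nm v:=v\bar v$. Let $\mathcal G$ be the identity component of the unit group of the plane $\mathcal O\otimes\R$. Define a homomorphism $\varphi\colon\mathcal G\to\R/\Z$ by
\[ \varphi(v):=\frac{\log(v/\bar v)}{2\pi i}\ \text{ if }\Delta<0,\qquad \varphi(v):=\frac{\log(v/\bar v)}{2\log\epsilon_0}\ \text{ if }\Delta>0, \]
where $\epsilon_0>1$ is a totally positive unit of $\mathcal O$. A \emph{vertex} is a primitive vector of the lattice $\mathcal O$ lying in $\mathcal G$, taken modulo $-1$ or $\epsilon_0$ respectively. We need four elementary facts.

\begin{enumerate}[(F1)]
\item Distinct vertices satisfy $\|\varphi(v)-\varphi(w)\|\gg(\Nm v\Nm w)^{-1/2}$. Indeed, the coefficient of $\alpha$ in $v\bar w$ is a non-zero integer.

\item If $m$ has at most two distinct prime factors, then $O(T/m)$ vertices satisfy $\Nm v\leqslant T$ and $m\mid\Nm v$. Indeed, they lie in the $O(1)$ lattices $\{r-s\alpha:r\equiv\nu s\bmod m\}$ with $m\mid f(\nu)$. Each such lattice has index $m$ and all its norms are multiples of $m$. So its non-zero vectors have length $\gg\sqrt m$, and it has a basis of vectors of length $\asymp\sqrt m$.

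\item If $v,w$ is a basis of $\mathcal O$, then $v\bar w=\pm(n-\alpha)$ for some $n\in\Z$. Hence $\Nm v\Nm w=f(n)=f(-b-n)$.

\item Let $u\in\mathcal G$ have norm $1$ and let $T$ be large. Write $v/u=\xi+\eta\sqrt\Delta$, and let $v(u,T)$ be a shortest non-zero vector of $\mathcal O$, with $\xi>0$, for the quadratic form $\xi^2/T+T\eta^2$. In this metric $\mathcal O$ has covolume $1/2$, so $\xi\ll T^{1/2}$ and $\eta\ll T^{-1/2}$. Thus $v=v(u,T)$ is a vertex, and
\[ \Nm v\ll T,\qquad\|\varphi(v)-\varphi(u)\|\ll(T\Nm v)^{-1/2}. \]
Conversely, a vertex with $\Nm v/T$ sufficiently small and $\|\varphi(v)-\varphi(u)\|\leqslant1/T$ equals $v(u,T)$. As $T$ varies, successive shortest vectors form a basis of $\mathcal O$, since at the moment of change both are shortest.
\end{enumerate}

We also use a standard consequence of Fej\'er's kernel. If $\mu$ is a positive measure on $\R/\Z$ and $J$ runs over a partition into $\lceil M\rceil$ equal arcs, then
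\begin{equation}\label{eq:fejer}
\sum_{|k|\leqslant M}|\widehat\mu(k)|^2\asymp M\sum_J\mu(J)^2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:isolate} for type B]
Now $\Gamma=D^{-1}\Z$ for an integer $D$. A \emph{blocker} is a prime power $p^{v_p(D)+1}$ that divides some value of $f$. Thus $R(n)\in\Gamma$ exactly when no blocker divides $f(n)$. All blockers are at least $n_0$, and one of them is at most $f(n_0)$. Define $\beta$ as before, and call a vertex \emph{blocked} if its norm is divisible by a blocker. We will find many bases consisting of a blocked and an unblocked vertex.

\emph{Step 1: choice of scale.} Let $Y\geqslant3$ be the least integer with $\beta(Y)\geqslant\varepsilon:=(\log Y)^{-1/100}$. Then $n_0\leqslant Y\leqslant\exp(f(n_0)^{100})+1$ and $\beta(Y)\leqslant2\varepsilon$. Put $X_0:=Y$ if $\beta(Y^{1+2\delta})\leqslant\sqrt\varepsilon$, and $X_0:=Y^{1+2\delta}$ otherwise. Set
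\[ \beta_0:=\beta(X_0),\quad X:=X_0^{1+\delta},\quad X_1:=X_0^{1+2\delta},\quad Z:=(\log X)^A, \]
where $A$ is large in terms of $\delta$. In both cases
\[ \beta_0\geqslant\varepsilon,\qquad\beta(X_1)\leqslant5\delta,\qquad\beta(\sqrt{X_1})\,\beta(X_1)\ll\beta_0\sqrt\varepsilon. \]
Call a vertex \emph{bad} if its norm is divisible by two blockers, or by a blocker exceeding $X\exp(-2(\log X)^{0.9})$. By (F2) and Mertens' theorem,
\begin{equation}\label{eq:bad}
\#\{v\text{ bad}:\Nm v\leqslant T\}\ll\big(\beta_0\sqrt\varepsilon+(\log X)^{-0.1}\big)T\ll\beta_0\sqrt\varepsilon\,T\quad\text{for }T\leqslant XZ^2.
\end{equation}

\emph{Step 2: a random direction.} Fix a small closed disc $\mathcal B\subset\mathcal G$. For each blocker $q\leqslant X_0$ fix one lattice $\mathfrak q$ as in (F2) with $m=q$. Let $\mathcal Z\subset\mathcal O\cap\mathcal G$ consist of $\gg Z/\log Z$ elements whose norms are distinct primes in $(Z,2Z]$. These exist by the prime number theorem for binary quadratic forms.

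Choose $q$ with probability $1/(q\beta_0)$, and then $v$ uniformly from the $\asymp X/q$ points of $\mathfrak q\cap\sqrt X\mathcal B$. Independently choose $z\in\mathcal Z$ uniformly. Let $T_1$ be a large constant multiple of $XZ$, and choose $u$ of norm $1$ so that $\varphi(u)-\varphi(zv)$ is uniform in $[-1/T_1,1/T_1]$. Let $\mu,\nu,\zeta$ be the laws of $\varphi(u),\varphi(v),\varphi(z)$. We claim that
\begin{equation}\label{eq:L2}
\sum_{|k|\leqslant X}|\widehat\mu(k)|^2\leqslant\sum_{|k|\leqslant X}|\widehat\nu(k)|^2|\widehat\zeta(k)|^2\ll1,
\end{equation}
with a constant independent of $\delta$ once $n_0$ is large.

Each lattice point is chosen as $v$ with probability $\ll\log X/(\beta_0X)$, and a vertex $w$ has $O(\sqrt{X/\Nm w})$ multiples in $\sqrt X\mathcal B$. By (F1) and \eqref{eq:fejer}, $\sum_{|k|\leqslant X}|\widehat\nu(k)|^2\ll(\log X)^3/\beta_0^2$. So we only need to consider the set $\Omega$ of those $|k|\leqslant X$ with $|\widehat\zeta(k)|>(\log X)^{-2}$.

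Let $r:=\lceil\log X/\log Z\rceil$. By unique factorization of ideals in the maximal order, $\varphi(z_1\cdots z_r)$ determines $z_1,\ldots,z_r\in\mathcal Z$ up to order. Hence (F1) and \eqref{eq:fejer} give
\[ \sum_{|k|\leqslant(2Z)^r}|\widehat\zeta(k)|^{2r}\ll\frac{(2Z)^r\,r!}{|\mathcal Z|^r}\leqslant(O(\log X))^r, \]
and therefore $|\Omega|\leqslant X^{6/A}$.

It now suffices to bound $\sum_{k\in\Omega}|\widehat{\nu_q}(k)|^2$, where $\nu_q$ is the law of $\varphi(v)$ for a given $q$. Put $M:=\sqrt{X/q}\geqslant X^{\delta/3}$. An arc of length $1/M$ has $\nu_q$-measure $O(1/M)$, so the frequencies $|k|\leqslant M$ contribute $O(1)$ by \eqref{eq:fejer}.

For $M<|k|\leqslant X$ choose $2\leqslant j\ll1/\delta$ so that $\Lambda_0:=|k|M^{-j}\in(M^{-3/2},M^{-1/2}]$. Split $\mathfrak q\cap\sqrt X\mathcal B$ into $O(M)$ progressions $v=v_0+mw$, where $w$ is a basis vector as in (F2). Both conjugates of $w$ have size $\asymp\sqrt q$. The $j$th derivative of $k\varphi(v)$ with respect to $m$ has size
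\[ \asymp_j|k|\,\big|(w/v)^j-(\bar w/\bar v)^j\big|\asymp_j\Lambda_0\big|1-(\bar wv/w\bar v)^j\big|. \]
For small $\gamma>0$ the last factor is at least $M^{-\gamma}$ outside $O_j(1)$ sectors, which contain a proportion $O_j(M^{-\gamma})$ of the points. The rest of each progression consists of $O_j(1)$ intervals. Van der Corput's test \cite[Theorems 5.9, 5.11, 5.13]{Ti} bounds an exponential sum of length $O(M)$, whose phase has $j$th derivative of size between $\Lambda$ and $h\Lambda$, by
\[ \ll h^{2/J}M\Lambda^{1/(2J-2)}+M^{1-2/J}\Lambda^{-1/(2J-2)},\qquad J=2^{j-1}. \]
Here $\Lambda\asymp\Lambda_0M^{-\gamma}$ and $h\asymp M^\gamma$. Taking $\gamma$ small in terms of $\delta$, we obtain $|\widehat{\nu_q}(k)|\leqslant X^{-c(\delta)}$ with $c(\delta)>0$. This proves \eqref{eq:L2} if $A>3/c(\delta)$.

\emph{Step 3: the start of the path.} Let $p$ be the prime dividing $q$. Let $\mathcal E$ be the event that $v$ is primitive, that $q$ is the only blocker dividing $\Nm v$, that $\Nm z\neq p$, and that no prime in $(Z,2Z]$ other than $p$ divides $\Nm v$.

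The sublattice $\mathfrak q\cap\ell\mathcal O$ has index $\ell^2$ in $\mathfrak q$ for primes $\ell\neq p$, and index $p$ for $\ell=p$. In each case its non-zero vectors have squared length $\gg q$ times the index. So $v$ fails to be primitive with probability at most $1/p+\sum_{\ell\neq p}\ell^{-2}+o(1)<0.71$. By (F2) and Step 1, $v$ is primitive with a second blocker with probability $O(\sqrt\varepsilon)$. The last two requirements fail with probability $O(1/\log Z)$. Thus $\mathcal E$ has probability at least $1/4$.

On $\mathcal E$ the product $zv$ is primitive. Indeed, a prime dividing it divides $v\Nm z$, so it equals $\Nm z$, and then it would divide $\Nm v$. Hence $v(u,T_1)=zv$ by (F4), and this vertex is blocked. It also determines $(q,v,z)$ up to two possibilities. By (F1), the distribution of $\varphi(u)$ on $\mathcal E$ therefore has density
\begin{equation}\label{eq:density}
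\ll(\log Z)/\beta_0.
\end{equation}

\emph{Step 4: following the path.} Consider the vertices $v(u,T)$ as $T$ decreases from $T_1$ to $X$. By (F4), the values $\varphi(u)$ for which this path meets a vertex of norm below $X/Z$ form a set of measure
\[ \ll\sum_{\Nm w<X/Z}(X\Nm w)^{-1/2}\ll Z^{-1/2}. \]
Any given vertex $w$ is met for a set of measure $\ll1/\Nm w$. By \eqref{eq:bad}, the bad vertices of norm at least $X/Z$ are therefore met for a set of measure $\ll\beta_0\sqrt\varepsilon\log Z$. By \eqref{eq:density}, both events have probability $o(1)$ on $\mathcal E$.

If the last vertex $v(u,X)$ is blocked, then (F2) and (F4) place $\varphi(u)$ in a fixed union of
\[ \ll\sum_{w\text{ blocked},\ \Nm w\ll X}\sqrt{X/\Nm w}\ll\delta X \]
arcs of length $1/X$. By \eqref{eq:fejer}, \eqref{eq:L2} and the Cauchy--Schwarz inequality, this has probability $O(\sqrt\delta)<1/10$.

With probability at least $1/8$, then, the path contains a basis $v',w'$ with both norms between $X/Z$ and $O(XZ)$, where $v'$ is blocked but not bad and $w'$ is not blocked. A given $v'$ occurs with probability $\ll Z^2/X$, so there are $\gg X/Z^2$ such vertices.

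\emph{Step 5: conclusion.} By (F3), each such $v'$ gives a positive integer $n$ with $X/Z\ll n\ll XZ$ and $f(n)=\Nm v'\Nm w'$. As $v'$ divides $n-\alpha$ or $n-\bar\alpha$, each $n$ arises $O(d(f(n))^2)$ times, where $d$ is the divisor function. Van der Corput's bound $\sum_{n\leqslant T}d(f(n))^4\ll T(\log T)^{O(1)}$ \cite{vdC} and the Cauchy--Schwarz inequality show that there are at least $X/(\log X)^{O(1)}$ distinct integers $n$.

The number of $n\leqslant T$ with $s^2\mid f(n)$ for some $s>W$ is $\ll TW^{-1/2}+T^{3/4}$. This is Estermann's argument \cite{Es}: count roots modulo $s^2$ when $s\leqslant T^{2/3}$, and otherwise count solutions of the Pell equations $(2n+b)^2-4ts^2=\Delta$ with $t\ll T^{2/3}$. Taking $W$ to be a large power of $\log X$, we may discard these $n$. We may also discard those of the form $x+f(x)$.

For the remaining $n$ we have $R(n)\notin\Gamma$. A blocker dividing $f(n)$ is either the unique blocker of $v'$ or a power of a prime dividing both $\Nm v'$ and $\Nm w'$. So the order of $R(n)$ is $m$ or $mp$, where $m\leqslant W^3$ divides the powerful part of $f(n)$, and $p\,\|\,f(n)$ is the blocker of $v'$. Since $v'$ is not bad, $p\leqslant X\exp(-2(\log X)^{0.9})$. It remains to choose the most popular dyadic block.
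\end{proof}

\section{Construction of covering sets}\label{sec:cover}

Once a large prime $p$ has been isolated, we need the corresponding values to be spread out modulo powers of $p$. There may be only $p^{o(1)}$ of them.

\begin{lemma}\label{lm:spread}
Let $N$ be large and let $p$ be a prime with $L_{0.8}<p\leqslant N/L_{0.9}$. Let $I\subseteq(N,2N]$ lie in one residue class modulo $p$, with $p\,\|\,F(n)$ for $n\in I$. Suppose that $a\in\Q_p$ and $1\leqslant i\leqslant e$ satisfy $v_p(aR(n))=-i$ for $n\in I$. Then $\|\{aR(n)\}_p\|\leqslant1/L_{0.85}$ for at most $N/(pL_{0.04})$ integers $n\in I$.
\end{lemma}

\begin{proof}
Put $\lambda:=\log N$, $L:=L_{0.6}$, $D:=\lfloor\lambda^{0.2}\rfloor$ and $s:=\lfloor\lambda^{0.5}\rfloor$. Split the residue class into blocks $n=n_1+kp$, $0\leqslant k\leqslant L$. Call $k$ \emph{small} if $n\in I$ and $\{aR(n)\}_p\equiv y_k/p^i\pmod1$ for an integer $|y_k|\leqslant p^i/L_{0.85}$. It suffices to show that each block has at most $L/(2L_{0.04})$ small values.

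The class contains a single pole of $R$ in $\Z_p$, of some order $e'\leqslant e$. Expanding $R$ about this pole gives
\begin{equation}\label{eq:cong}
(k+c)^{e'}y_k\equiv U(k)\pmod{p^i}.
\end{equation}
Here $c\in\Z_p$, and $U\in\Z_p[k]$ has degree less than $e$ and is congruent modulo $p$ to a non-zero constant. In particular $y_k\neq0$.

For any $2D$ small values consider the determinant with rows $(k^j,y_kk^j)_{0\leqslant j<D}$. Replacing $y_kk^j$ by $y_k(k+c)^j$ does not change it. By \eqref{eq:cong}, the columns $y_k(k+c)^j$ with $e\leqslant j<D-e$ are congruent modulo $p^i$ to combinations of the columns $k^j$. So the determinant is divisible by $p^{i(D-2e)}$. Its absolute value is at most
\[ (2D)!\,L^{D^2}(p^i/L_{0.85})^D<p^{i(D-2e)}, \]
so it vanishes. We may assume that there are at least $2D$ small values. Then there are non-zero polynomials $A,B$ of degree less than $D$ with $A(k)=y_kB(k)$ for all small $k$.

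Discard the $O(D\sqrt L)$ integers within distance $\sqrt L$ of a complex root of $AB$, and let $k_0$ be a remaining small value. On the disc of radius $\rho:=\sqrt L/(4D)$ about $k_0$ the function $A/B$ is analytic and bounded by $2|y_{k_0}|\leqslant p^i$. By Cauchy's formula, its divided difference at any $s+1$ small values in $[k_0,k_0+L_{0.05}]$ is at most
\[ p^i\rho\,(2/\rho)^{s+1}\leqslant\exp(-\lambda^{1.1}/3) \]
in absolute value. This divided difference is rational with denominator at most $L_{0.05}^{(s+1)^2}\leqslant\exp(2\lambda^{1.05})$, so it is $0$.

At the small values in this interval, $y_k$ therefore agrees with a polynomial $V(k)$ of degree less than $s$. Its coefficients can be taken $p$-integral because $p>L_{0.05}$. The polynomial $(k+c)^{e'}V(k)-U(k)$ is non-zero modulo $p$, as one sees at $k=-c$. So the interval contains fewer than $s+e$ small values. The whole block contains $O(D\sqrt L+sL/L_{0.05})$ of them, which is enough.
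\end{proof}

\begin{proposition}\label{prop:cover}
There are disjoint covering sets $E_1,E_2,E_3$ whose union $E$ satisfies
\begin{equation}\label{eq:sparse}
|E\cap(N,2N]|\ll NK^{-1/2}
\end{equation}
for all powers of two $N$. For type B, no element of $E$ has the form $x+f(x)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a cyclic group with $n_0(\Gamma)$ large, and apply Proposition \ref{prop:isolate}. Sort the resulting integers $n$ by $m$, $p$, $i$ and $n\bmod p$, where $p:=1$ if no prime occurs. The exponent $i$ is bounded because $R(1)\in\Gamma$, and $i\leqslant e$ when $p$ is large. Some class $I$ has $|I|\geqslant N/(pL_{0.02})$. The group $G/\Gamma$ has at most one subgroup of each finite order, so all the $R(n)$, $n\in I$, generate the same subgroup $\Gamma'/\Gamma$.

We claim that $I$ has three disjoint subsets, each of size at most $L_{0.87}$, whose finite sums each cover $\Gamma'/\Gamma$. If $p\leqslant L_{0.8}$, then $|\Gamma'/\Gamma|\leqslant L_{0.81}$. Any $|\Gamma'/\Gamma|$ generators suffice, since each new generator enlarges the set of sums until it is everything.

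Let $p>L_{0.8}$ and let $\chi$ be a non-zero character of $\Gamma'/\Gamma$. If $m\chi=0$, then $\|\chi(R(n))\|\geqslant1/m$ on $I$. Otherwise $m\chi$ has $p$-power order, so it has the form $x\mapsto\{ax\}_p$ and Lemma \ref{lm:spread} applies. In both cases $\|\chi(R(n))\|\geqslant1/L_{0.86}$ for at least three quarters of $I$. Consider
\[ \sum_{\chi\neq0}\ \prod_{n\in S}|\cos\pi\chi(R(n))|. \]
As long as at most a quarter of $I$ has been used, averaging shows that adding a suitable unused element to $S$ multiplies this sum by at most $1-L_{0.86}^{-2}$. The sum starts at $N^{O(1)}$, so it falls below $1$ within $L_{0.87}$ additions. Fourier inversion then shows that $P(S)$ covers $\Gamma'/\Gamma$. Doing this three times proves the claim.

We call the passage from $\Gamma$ to $\Gamma'$ a \emph{step of scale $N$}. Start from a group $\Gamma_0$ with $n_0$ large and repeat the step, obtaining $\Gamma_0\subsetneq\Gamma_1\subsetneq\cdots$. Let $E_i$ be the union of the $i$th subsets from all steps. Different steps use different integers, since step $j$ has $R(n)\in\Gamma_j\setminus\Gamma_{j-1}$.

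A step of scale $N$ lowers $v_\ell(\Gamma)$, for some prime $\ell\leqslant N/K$, to a value of size $O(\log N)$. So there are $O(N\log N/K)$ such steps, which gives \eqref{eq:sparse}. In particular the scales tend to infinity, and hence so does $n_0(\Gamma_j)$. Thus $\bigcup_j\Gamma_j=G$, and descending the chain gives $P(E_i)+\Gamma_0=G$.
\end{proof}

\section{Rigidity}\label{sec:rigid}

After subtracting a linear character, any character of $\Q$ vanishes on $\Z$. It then has the form
\begin{equation}\label{eq:adelic}
\theta(x)=\sum_\ell\{h_\ell x\}_\ell\bmod1,\qquad h=(h_\ell)\in\prod_\ell\Z_\ell .
\end{equation}
Let $\vartheta(x)\in(-1/2,1/2]$ be the representative of $\theta(x)$. It is a rational number whose denominator divides that of $x$, and
\begin{equation}\label{eq:lift}
h_\ell x-\vartheta(x)\in\Z_\ell\quad\text{for every prime }\ell.
\end{equation}
If all the $h_\ell$ equal one rational number $t$, then $\theta(x)=tx\bmod1$.

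\begin{proposition}\label{prop:rigidB}
Let $R$ be of type B and let $E$ be as in Proposition \ref{prop:cover}. Every character $\theta$ of $G$ with $\sum_{n\notin E}\|\theta(R(n))\|<\infty$ is linear.
\end{proposition}

\begin{proof}
We may assume \eqref{eq:adelic}. Then $t(n):=f(n)\vartheta(R(n))$ is an integer congruent to $h$ modulo $f(n)$. Put $x^*:=x+f(x)$ and $y:=2x+b$. From $f(x^*)=f(x)f(x+1)$ we obtain two independent relations:
\begin{align*}
R(x)-R(x+1)&=(y+1)R(x^*),\\
(y-1)R(x)-(y+3)R(x+1)&=(\Delta-1)R(x^*).
\end{align*}
Suppose that $x$ is large and $|\vartheta(R(n))|\leqslant1/(20x)$ for $n=x,x+1,x^*$. Then these three numbers satisfy both relations exactly, and so $t(x)=t(x+1)$. By the hypothesis and Proposition \ref{prop:cover}, the excluded integers $x$ have a finite reciprocal sum.

Hence for large $N$ the function $t$ takes a constant value $t_N\ll N^4$ on some subinterval of $[N,N^2]$ of length $30\log N$. Then $t_N\equiv h$ modulo each prime power up to $30\log N$ that divides a value of $f$. Half of all primes divide such a value, so the least common multiple of these moduli exceeds $N^{14}$. It follows that $t_N=t_{N^2}=t_{N^4}=\cdots$. The common value is congruent to $h$ modulo every $f(n)$, so $\theta$ is linear on $G$.
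\end{proof}

For type A write $R=R_0+R_1$, where $R_0$ is a polynomial and $R_1(x)\to0$ as $x\to\infty$.

\begin{proposition}\label{prop:rigidA}
Let $R$ be of type A and let $\theta$ be a character of $G$. Suppose that, for some $\kappa>0$, we have $\|\theta(R(n))\|\leqslant n^{-\kappa}$ for all but $O(N^{1-\kappa})$ integers $n\leqslant N$. Then there is $t\in\R$ with $\theta(R(n))=tR_1(n)\bmod1$ for all $n$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to poles of one order.} Call a rational function \emph{negligible} if some non-zero integer multiple of it satisfies the hypothesis, for some $\kappa$. The negligible functions form a vector space over $\Q$, closed under the substitutions $x\mapsto kx+l$ with $k\in\N$, $l\in\Z$. Taking differences of $R$, we find a non-zero negligible function
\[ S(x)=\sum_{i\geqslant1}\sum_{j=1}^rc_{ij}(x+\beta_j)^{-i} \]
with distinct $\beta_j\in\Q$. Suppose that more than one order $i$ occurs, and let $i_0$ be one of them.

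Take rapidly increasing multiples $t_1,\ldots,t_r$ of $(2^r)!$ with $\beta_jt_j\in\Z$. By the Chinese remainder theorem, choose a much larger $u$ such that the numbers $u_J:=u+\sum_{j\in J}t_j$, $J\subseteq\{1,\ldots,r\}$, are pairwise coprime. Then choose $y$ such that $u_J$ divides $y_J:=y-\sum_{j\in J}\beta_jt_j$ for every $J$. With $W:=\prod_Ju_J$, the function
\[ \sum_J(-1)^{|J|}u_J^{-i_0}S\Big(\frac{Wx+y_J}{u_J}\Big)=\sum_{i,j}c_{ij}\sum_J\frac{(-1)^{|J|}u_J^{i-i_0}}{(Wx+y_J+\beta_ju_J)^i} \]
is negligible. The number $y_J+\beta_ju_J$ does not depend on whether $j\in J$, so the terms of order $i_0$ cancel. The other orders survive, since the coefficient of $(Wx+y+\beta_ju)^{-i}$ is $c_{ij}(u^{i-i_0}-(u+t_j)^{i-i_0})$.

Repeating this and changing notation, we obtain a function
\[ S(x)=\sum_{j=1}^rc_j(ax+b_j)^{-e} \]
that satisfies the hypothesis with some $\kappa<1$. Here $a,e\in\N$, the $b_j$ are distinct integers and the $c_j$ are non-zero integers. Since $S(n)\ll1/n$, we may subtract a linear character and assume \eqref{eq:adelic}. We add it back in Step 5.

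\emph{Step 2: the decrement.} Let $\mathcal P$ be the set of primes congruent to $1$ modulo $a$. For $m\in\Z$ and $p\in\mathcal P$ define the \emph{test}
\[ T(m,p):=\sum_jc_jX^{am+b_jp}\in\Z[X,X^{-1}], \]
and call it \emph{actual} if $p\mid m$. Call $(m,p)$ \emph{good} if $T(m,p)$ is an integer combination of actual tests $T(m',p')$ with $p'<p$ and $|m'-m|\leqslant20bp$, where $b:=1+\max_j|b_j|$. For a given $p$ this depends only on $m$ modulo the product of the smaller primes. Let $\varepsilon_p$ be the density of the $m$ for which $(m,p)$ is not good. We claim that
\begin{equation}\label{eq:decrement}
\sum_{p\in\mathcal P}\frac{\varepsilon_p}p<\infty.
\end{equation}

Let $H$ be a power of two. Consider sequences of actual tests with $p\leqslant H$ and all exponents in $(ax,ax+8abH]$, in which no test is an integer combination of its predecessors. Let $\Lambda_H(x)$ be the greatest length of such a sequence. The covolume of the lattice generated by an initial segment, within its real span, is at least $1$. A new test either raises the rank and multiplies the covolume by at most $B:=\sum_j|c_j|$, or keeps the rank and at least halves the covolume. Hence $\Lambda_H(x)\ll H$.

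On the other hand, we can concatenate optimal sequences for the two halves of the window, because they use disjoint exponents. Then run through the $p\in\mathcal P\cap(H/2,H]$ in increasing order. Let $m$ be the multiple of $p$ in $(x+4bH-p,x+4bH]$, and append $T(m,p)$ if $(m,p)$ is not good. The sequence remains of the required kind. If $x$ is uniformly random modulo $Q:=\prod_{p\leqslant H}p$, then $m$ is uniform modulo the product of the primes below $p$. Therefore
\[ \frac{\mathbb E\Lambda_H}H\geqslant\frac{\mathbb E\Lambda_{H/2}}{H/2}+\frac1H\sum_{p\in\mathcal P\cap(H/2,H]}\varepsilon_p, \]
and summing over $H$ proves \eqref{eq:decrement}.

By \eqref{eq:decrement} there is an increasing sequence of values $H$, each at most the cube of the previous one, along which the average of $\varepsilon_p$ over $\mathcal P\cap(H/2,H]$ tends to $0$. From now on $H$ tends to infinity along this sequence. Let $\mathcal P'$ be a set of at least half of these primes on which $\varepsilon_p=o(1)$ uniformly.

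The coefficients expressing a good test with $p\leqslant H$ can be taken of size $\exp(O(H))$. To see this, choose a maximal linearly independent family among the $O(H^2)$ actual tests allowed. It has $O(H)$ members, so it has a non-zero maximal minor of size at most $B^{O(H)}$. By Cramer's rule we can reduce the coefficients of the other tests modulo this minor, and then bound the coefficients of the family itself.

Define an additive map $U$ by $U(X^s):=\theta(Q^e/s^e)$ for $s>0$. An actual test with $p\leqslant H$ satisfies $U(T(m,p))=(Q/p)^e\,\theta(S(m/p))$. Put $N:=\exp(C_1H)$ with $C_1$ a large constant. It follows that
\begin{equation}\label{eq:goodsmall}
\|U(T(m,p))\|\leqslant N^{-\kappa/2}\quad\text{for all good }(m,p)\text{ with }p\leqslant H,
\end{equation}
provided that $m\in[N/2,H^2N]$ avoids a set of at most $N^{1-\kappa/2}$ integers.

\emph{Step 3: difference operators.} For $t=(t_2,\ldots,t_r)\in(a\Z)^{r-1}$ put
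\[ A_t:=c_1X^{b_1}\prod_{j=2}^r\big(1-X^{(b_1-b_j)t_j}\big). \]
Call $t$ \emph{cheap} if $A_t$ is a sum of $O(1)$ terms $\pm T(m,p)$ with $m=O(H)$ and $p\in\mathcal P'$. Suppose that all the numbers $u_J=u+\sum_{j\in J}t_j$, $J\subseteq\{2,\ldots,r\}$, lie in $\mathcal P'$. Then $t$ is cheap, because
\[ A_t=\sum_J(-1)^{|J|}X^{-b_1(u-1)-\sum_{j\in J}b_jt_j}\,T(0,u_J) \]
and the exponents displayed are multiples of $a$.

Let $n(t)$ be the number of such $u$. Repeated use of the Cauchy--Schwarz inequality gives $\sum_tn(t)\gg H^r/(\log H)^{2^{r-1}}$. The sum $\sum_tn(t)^2$ counts $r$-dimensional cubes of primes up to $H$, so it is $\ll H^{r+1}/(\log H)^{2^r}$ by the upper bound sieve. Hence a positive proportion of the integer points of $[-H,H]^{r-1}$ are cheap.

We claim that there is a fixed positive $M\in a\Z$ such that, for any constant $C$, all $t\in(M\Z\cap[-CH,CH])^{r-1}$ are cheap, with implied constants depending on $C$. The identities
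\[ 1-X^{s+s'}=(1-X^s)+X^s(1-X^{s'}),\qquad 1-X^{-s}=-X^{-s}(1-X^s) \]
show that cheapness is preserved by boundedly many additions and subtractions in one coordinate. Now let $\mathcal T\subseteq[-H,H]$ have at least $cH$ elements. Its greatest common divisor $g$ is $O_c(1)$, and $l:=\max_{t\in\mathcal T}|t|\gg_cH$. The set $\pm\mathcal T$ generates $g\Z/l\Z$ and has density $\gg_c1$ there, so its Cayley graph has diameter $O_c(1)$. Thus each multiple of $g$ in $[-CH,CH]$ is a sum of $O_{c,C}(1)$ elements of $\pm\mathcal T$. The claim follows by induction on the number of coordinates. A positive proportion of first coordinates have dense fibres. We apply the induction hypothesis to those fibres, and then the last observation to the first coordinate.

\emph{Step 4: recovering $h$ at one scale.} Write $A_{(M,\ldots,M)}=\sum_sa_sX^s$, which is a fixed non-zero Laurent polynomial. For $m\in(N,2N]$ put
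\[ w(m):=Q^e\sum_s\frac{a_s}{(am+s)^e}\neq0,\qquad t(m):=\frac{\vartheta(w(m))}{w(m)}. \]
The numerators and denominators of these numbers are at most $N^{C_2}$ in absolute value, for a constant $C_2$. By \eqref{eq:lift},
\begin{equation}\label{eq:tm}
(h_\ell-t(m))\,w(m)\in\Z_\ell\quad\text{for every prime }\ell.
\end{equation}

Let $C_3$ be large in terms of $C_1$ and $C_2$, and let $d\in\mathcal P\cap(H,C_3H]$. Define $m'$ by $am'+b_1=d(am+b_1)$. Then
\[ U\big(X^{am'}A_{(dM,\ldots,dM)}\big)=\theta(w(m)/d^e), \]
and $m\mapsto m'$ is a bijection modulo $Q$. By Step 3 and \eqref{eq:goodsmall}, we have $\|\theta(w(m)/d^e)\|\ll N^{-\kappa/2}$ for all $m$ outside a $Q$-periodic set of density $o(1)$ and a further set of size $O(N^{1-\kappa/2})$. For such $m$ we get $\vartheta(w(m)/d^e)=t(m)w(m)/d^e$. By \eqref{eq:lift},
\begin{equation}\label{eq:modd}
t(m)\equiv h_d\pmod d,
\end{equation}
unless $d$ divides the numerator of $w(m)$. That happens for at most $C_1C_2H/\log H$ primes $d$.

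By Markov's inequality, \eqref{eq:modd} holds for at least three quarters of our primes $d$, for all $m$ outside a $Q$-periodic set of density $o(1)$ and a set of size at most $N^{1-\kappa/3}$. Call these $m$ \emph{typical}. The values of $t$ at two typical integers are congruent modulo half of our primes. The product of those primes exceeds $2N^{2C_2}$ if $C_3$ is large enough. So $t(m)$ has a common value $t_H$ at all typical $m$.

\emph{Step 5: comparing scales.} Fix $s$ with $a_s\neq0$. For each prime $\ell\in(H,N^{\kappa/4}]$ there is a typical $m$ with $\ell\mid am+s$. Then $v_\ell(w(m))<0$, so \eqref{eq:tm} gives $t_H\equiv h_\ell\pmod\ell$. Let $H'\leqslant H^3$ be the next scale. Then $t_H$ and $t_{H'}$ are congruent modulo all primes in $(H',N^{\kappa/4}]$, while their numerators and denominators are at most $\exp(O(H^3))$. Hence $t_H$ is eventually equal to a fixed rational number $t_*$.

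For a fixed prime $\ell\nmid a$ and a fixed large $i$, there is a typical $m$ with $\ell^i\mid am+s$ once $H$ is large. Then $v_\ell(w(m))\leqslant-i+O(1)$. Letting $i$ grow, we obtain $h_\ell=t_*$ from \eqref{eq:tm}. The original character therefore has the form
\[ \theta(x)=tx+\theta'(x),\qquad t\in\R,\qquad\theta'(x):=\sum_{\ell\mid a}\{(h_\ell-t_*)x\}_\ell. \]
By $\ell$-adic continuity, each positive integer lies in an infinite progression on which $\theta'(R(n))$ is a constant $\gamma$. On this progression the polynomial $\gamma+tR_0(n)$ tends to $0$ modulo $1$ outside a set of density zero. Taking finite differences, starting with the highest, shows that it vanishes identically modulo $1$ there. Thus $\theta(R(n))=tR_1(n)\bmod1$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

We will use the following observation twice. If $\|\theta(x_{S'})\|<1/10$ for all $S'\subseteq S$, then
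\begin{equation}\label{eq:ell1}
\sum_{n\in S}\|\theta(x_n)\|<1/5.
\end{equation}
To see this, add up the positive representatives of the $\theta(x_n)$ one at a time, and then do the same with the negative ones.

\begin{proof}[Proof of Theorem \ref{thm1}]
It is clear that $P(\N)$ is contained in the stated set. For the converse it suffices to represent each $r\in G\cap[0,\tau_k)$ with indices larger than $k$.

Let $E$ be as in Proposition \ref{prop:cover}. Since $E$ has density zero, there is $k_1\geqslant k$ such that $x_n\leqslant\sum_{m>n,\,m\notin E}x_m$ for all $n>k_1$. For $n=k+1,\ldots,k_1$ in turn, subtract $x_n$ from $r$ whenever the result is non-negative. As $x_n\leqslant\tau_n$, the final remainder $r'$ lies in $[0,\tau_{k_1})$. We may assume that $r'>0$.

Choose $k_2>k_1$ so large that the set
\[ C:=\{n>k_1: n\leqslant k_2\text{ or }n\notin E\} \]
satisfies $\sum_{n\in C}x_n>r'$. Each term indexed by $C$ is at most the sum of the later ones. By Kakeya's greedy argument, $P(C)$ is dense in $[0,\sum_{n\in C}x_n)$, so $r'$ is an interior point of $\overline{P(C)}$. The sets $E_i\cap(k_2,\infty)$ are covering. Their sums converge by \eqref{eq:sparse}, because $x_n\ll1/n$.

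It remains to check that $C$ is rigid. Let $\theta$ be continuous at $0$ on $P(C)$. Then \eqref{eq:ell1} holds for all $S\subseteq C$ with $x_S$ small enough. For type B this gives $\sum_{n\in C}\|\theta(x_n)\|<\infty$, and Proposition \ref{prop:rigidB} applies. For type A the sum of $\|\theta(x_n)\|$ over $C\cap(N,2N]$ is bounded, so only $O(\sqrt N)$ of these terms exceed $n^{-1/2}$. In view of \eqref{eq:sparse}, Proposition \ref{prop:rigidA} applies, with $R_1=R$. In both cases $\theta$ is linear, and Theorem \ref{thm3}(b) represents $r'$ with indices larger than $k_1$.
\end{proof}

Here are two examples. For $x_n=1/(n^2+1)$ we have $\tau_n>1/(n+1)\geqslant x_n$ for all $n\geqslant1$, so we can take $k=0$. The prime powers dividing some $n^2+1$ are $2$ and the powers of the primes $p\equiv1\pmod4$. This gives the statement in the introduction. Since $\tau_0=1.0766\ldots$, the number $1$ is among the sums.

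For the pentagonal numbers, $x_n=2/(n(3n-1))$, we have $G=\Q$ and $\tau_n>2/(3n+3)\geqslant x_n$ for $n\geqslant2$. With $\sigma:=3\log3-\pi/\sqrt3=1.4820\ldots$, the finite sums of reciprocals of distinct pentagonal numbers are therefore exactly the rational numbers in $[0,\sigma-1)\cup[1,\sigma)$.

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

\begin{proof}[Proof of Theorem \ref{thm2}]
The condition on numerators says that $1\in G$, and it is clearly necessary. If the residues sum to $0$, then $R_1(n)\ll n^{-2}$, and $R_1(n)$ is eventually non-zero of constant sign. The values $R_0(n)$ have a common denominator $D$. A non-empty sum of sufficiently late values $R_1(n)$ is non-zero and smaller than $1/D$ in absolute value. The corresponding sum of values $R(n)$ is then not an integer.

Now assume both conditions. They also hold for $R(x+n_1)$, $n_1\in\N$, the first one by $p$-adic continuity. So it suffices to show that $P(\N)$ contains all large integers. If $R_0=0$, this follows from Theorem \ref{thm1} with $\tau_0=\infty$. Otherwise $R(n)\asymp n^k$ for some $k\geqslant0$.

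We use the chain of groups from the proof of Proposition \ref{prop:cover}. For a power of two $N$, let $\Gamma(N)$ be the group reached just before the first step of scale greater than $N$. Fix a large power of two $N_*$ with $1\in\Gamma(N_*)$. By Proposition \ref{prop:isolate}(a) and \eqref{eq:sparse}, for each $N>N_*$ we can choose disjoint sets
\[ B_1(N),B_2(N),B_3(N)\subseteq\{n\in(N,2N]\setminus E: R(n)\in\Gamma(N/2)\}, \]
each of size $\lfloor N^{1-\kappa_0/4}\rfloor$. Put
\[ B_i:=\bigcup_NB_i(N),\qquad A_i:=P(E_i\cup B_i),\qquad I_N:=[s(N),2^{k+3}s(N)], \]
where $s(N):=cN^{k+1-\kappa_0/4}$ and $c>0$ is so small that $x_{B_i(N)}\geqslant2^{k+3}s(N)$.

Take an element of $\Gamma(N)\cap I_N$. Subtracting terms from $E_i$ that belong to the steps between $\Gamma(N/2)$ and $\Gamma(N)$, we can move it into $\Gamma(N/2)$. These terms have indices at most $2N$, so their sum is $o(s(N))$ by \eqref{eq:sparse}. Subtracting terms from $B_i(N)$ one at a time, we then reach $\Gamma(N/2)\cap I_{N/2}$. Iteration gives
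\begin{equation}\label{eq:syndetic}
\Gamma(N)\cap I_N\subseteq A_i+\mathcal F,\quad\text{where }\mathcal F:=\Gamma(N_*)\cap I_{N_*}\text{ is finite}.
\end{equation}

Suppose that $m_1<m_2<\cdots$ are integers outside $P(\N)$. Choose $N_j$ with $[m_j/4,m_j/2]\subseteq I_{N_j}$. By \eqref{eq:syndetic}, each of $A_1$ and $A_2$ contains a positive proportion of $\Gamma(N_j)\cap[m_j/4,m_j/3]$. For any two such elements $a_1,a_2$ we have $m_j-a_1-a_2\in A_3+\mathcal F$. Along a subsequence, then, there is a fixed $f_0\in\mathcal F$ such that Lemma \ref{lm:bohr} applies to $g_j=m_j-f_0$, with $\Gamma_j=\Gamma(N_j)$, $M_j=4m_j$ and $A_{ij}=A_i\cap\Gamma_j\cap[0,m_j]$. Let $\Phi$ and $\eta$ be as in that lemma.

Let $C$ be the complement of $E\cup B_1\cup B_2\cup B_3$. Let $\mathcal K$ be the set of limits of $\Phi(x_S)$ over finite sets $S\subseteq C$ with $\min S\to\infty$. As in Section \ref{sec:general}, it is a closed subgroup. If $m\in\Z^s$ annihilates $\mathcal K$, then $\theta:=m\cdot\Phi$ satisfies $\sum_{n\in C}\|\theta(R(n))\|<\infty$ by \eqref{eq:ell1}. Proposition \ref{prop:rigidA} gives $\theta(R(n))=tR_1(n)$. The residue condition means that $|R_1(n)|\asymp1/n$, so $t=0$ and $\theta=0$. Hence $\Phi(G)\subseteq\mathcal K$.

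We can therefore choose a finite set $S\subseteq C$ with $\|\Phi(f_0-x_S)\|_\infty<\eta$. By Lemma \ref{lm:bohr},
\[ m_j-x_S=g_j+(f_0-x_S)\in A_1+A_2+A_3 \]
for large $j$ in the subsequence. So $m_j\in P(\N)$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} V. Bergelson and D. Simmons, \emph{New examples of complete sets, with connections to a Diophantine theorem of Furstenberg}, Acta Arith. 177 (2017); arXiv:1507.02208.

\bibitem{BE} M. N. Bleicher and P. Erd\H{o}s, \emph{Denominators of Egyptian fractions}, J. Number Theory 8 (1976).

\bibitem{B1} T. F. Bloom, \emph{On a density conjecture about unit fractions}, J. Eur. Math. Soc. 27 (2025).

\bibitem{B2} T. F. Bloom, \emph{Unit fractions with shifted prime denominators}, Proc. Roy. Soc. Edinburgh Sect. A 155 (2025).

\bibitem{EP} T. F. Bloom, \emph{Erd\H{o}s problems}, \url{https://www.erdosproblems.com}.

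\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989).

\bibitem{Ca} J. W. S. Cassels, \emph{On the representation of integers as the sums of distinct summands taken from a fixed set}, Acta Sci. Math. (Szeged) 21 (1960).

\bibitem{vdC} J. G. van der Corput, \emph{Une in\'egalit\'e relative au nombre des diviseurs}, Indag. Math. 1 (1939).

\bibitem{Cr} E. S. Croot III, \emph{On a coloring conjecture about unit fractions}, Ann. of Math. 157 (2003).

\bibitem{DK} W. van Doorn and V. Kova\v{c}, \emph{Lacunary sequences whose reciprocal sums represent all rational numbers in an interval}, Acta Arith., online first; arXiv:2509.24971.

\bibitem{Epp} D. Eppstein, \emph{Egyptian fractions with denominators from sequences closed under doubling}, J. Integer Seq. 24 (2021); arXiv:2109.12217.

\bibitem{EG} P. Erd\H{o}s and R. L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monogr. Enseign. Math. 28, Geneva, 1980.

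\bibitem{Es} T. Estermann, \emph{Einige S\"atze \"uber quadratfreie Zahlen}, Math. Ann. 105 (1931).

\bibitem{G63} R. L. Graham, \emph{A theorem on partitions}, J. Austral. Math. Soc. 3 (1963).

\bibitem{G64a} R. L. Graham, \emph{On finite sums of unit fractions}, Proc. London Math. Soc. (3) 14 (1964).

\bibitem{G64b} R. L. Graham, \emph{On finite sums of reciprocals of distinct $n$th powers}, Pacific J. Math. 14 (1964).

\bibitem{G64c} R. L. Graham, \emph{Complete sequences of polynomial values}, Duke Math. J. 31 (1964).

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem{Li} S. Li, \emph{Unit fractions with semiprime denominators: an elementary proof of Erd\H{o}s Problem \#306}, arXiv:2609.32140.

\bibitem{Ma} G. Martin, \emph{Dense Egyptian fractions}, Trans. Amer. Math. Soc. 351 (1999).

\bibitem{MR} K. Matom\"aki and M. Radziwi{\l}{\l}, \emph{Multiplicative functions in short intervals}, Ann. of Math. 183 (2016).

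\bibitem{Tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016).

\bibitem{Te} J. Ter\"av\"ainen, \emph{On binary correlations of multiplicative functions}, Forum Math. Sigma 6 (2018); arXiv:1710.01195.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem{XS} J. Xu, S. Sarkar, L. Hu, H. Wang and Y. Pan, \emph{New results on modular inversion hidden number problem and inversive congruential generator}, CRYPTO 2019.

\end{thebibliography}

\end{document}
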